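\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Restricted Bergman kernels from three inequalities]{Restricted Bergman kernel asymptotics\\ from three inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
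We give a short proof of Hisamoto's theorem that the restricted Bergman measures of high powers of a big line bundle converge to the Monge-Amp\`ere measure of the restricted equilibrium weight. The proof uses neither regularity of envelopes nor Fujita approximation. The explicit form of the limit measure and the integral formula for the restricted volume are obtained together with the convergence.
\end{abstract}

\maketitle

\section{Introduction}

A section of a line bundle over a subvariety need not extend to the ambient variety. Restricted Bergman kernels describe how the sections that do extend are distributed. Throughout, $X$ is a smooth complex projective variety of dimension $n$, $L$ is a big line bundle on $X$, and $\iota:Z\hookrightarrow X$ is a smooth irreducible subvariety of dimension $p$. The extendable sections form the spaces
\[
 W_m:=\mathrm{Im}\big[\iota^*:H^0(X,\mathcal O(mL))\to H^0(Z,\mathcal O(mL))\big],
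\]
whose growth rate $\Vol_{X|Z}(L):=\limsup_{m}p!\,m^{-p}\dim W_m$ is the restricted volume (see \cite{ELMNP09}).

\begin{dfn}
Fix a smooth Hermitian metric $h_L$ on $L$, a function $\varphi\in C^\infty(X;\mathbb R)$ and a volume form $d\mu$ on $Z$. Write $\abs{s}$ for the pointwise norm of a section of $mL$ in the metric $h_L^me^{-m\varphi}$, and equip $W_m$ with the norm $\norm{s}^2:=\int_Z\abs{s}^2d\mu$. The \emph{restricted Bergman kernel} is the function
\[
 B_{X|Z}(m\varphi):=\sum_i\abs{s_i}^2
\]
on $Z$, where $\{s_i\}$ is any orthonormal basis of $W_m$. $\hfill\Box$
\end{dfn}

Its leading term is described by an envelope. Let $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\theta=-dd^c\log h_L$, and let $\PSH(X,\theta)$ be the set of $\theta$-plurisubharmonic ($\theta$-psh) functions on $X$. The \emph{restricted equilibrium weight} is
\[
 P_{X|Z}\varphi:=\big(\sup\{\iota^*\psi\mid \psi\in\PSH(X,\theta),\ \iota^*\psi\leq\iota^*\varphi\}\big)^*,
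\]
where the outer star is upper semicontinuous regularization on $Z$. We write $\MA(P_{X|Z}\varphi)$ for its non-pluripolar Monge-Amp\`ere measure (Definition \ref{def MA}) and $\mathbb B_+(L)$ for the augmented base locus of $L$. Our purpose is to give a simple proof of the main theorem of Hisamoto's paper \cite{His12}.

\begin{thm}[cf.\ \cite{His12}, Theorem 1.2]\label{main}
If $Z\nsubseteq\mathbb B_+(L)$, then
\[
 \frac{B_{X|Z}(m\varphi)}{m^p/p!}\,d\mu\longrightarrow\MA(P_{X|Z}\varphi)\qquad(m\to\infty)
\]
in total variation, and hence as currents. The limit is given by
\[
 \MA(P_{X|Z}\varphi)=\mathbf 1_{\{P_{X|Z}\varphi=\iota^*\varphi\}}\,(\iota^*\theta+dd^c\iota^*\varphi)^p.
\]
\end{thm}

The case $Z=X$ is due to Berman \cite{Ber09}. In the general case, Hisamoto first proves an $L^2$-extension theorem from submanifolds and uses it to show that $P_{X|Z}\varphi$ is $C^{1,1}$ off $\mathbb B_+(L)$. This leads to the formula for $\MA(P_{X|Z}\varphi)$. He then computes the total mass by a restricted Fujita approximation, which involves multiplier ideals and log resolutions, and by the comparison theorem of \cite{BEGZ10}.

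Later work offers two other approaches. Finski (\cite{Fin26}, Theorem 1.9) proves weak convergence for all birational graded linear series and Bernstein-Markov measures. His proof relies on the asymptotics of volumes of balls of sections from \cite{BB10} and on a differentiability theorem for the energy. Alternatively, one can combine Berman's upper bound with the volume formula of \cite{His13} and the contact set theorem of Di Nezza and Trapani \cite{DT21}; compare the work on partial Bergman kernels in \cite{DX24}. That volume formula rests on Fujita approximation through Okounkov bodies, and the contact set theorem rests on regularity of envelopes in K\"ahler classes. In both approaches one must also identify $P_{X|Z}\varphi$ with an envelope defined by sections.

Our proof needs none of these results. Write $b_m\,d\mu$ for the $m$-th measure in Theorem \ref{main}, and $b\,d\mu$ for the right hand side of its last formula. We prove only three inequalities:
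\begin{itemize}
 \item[(A)] $0\leq b\,d\mu\leq\MA(P_{X|Z}\varphi)$;
 \item[(B)] the $b_m$ are uniformly bounded, and $\limsup_m b_m\leq b$ almost everywhere;
 \item[(C)] $\int_Z\MA(P_{X|Z}\varphi)\leq\liminf_m\int_Zb_m\,d\mu$.
\end{itemize}
After integration they form a closed chain
\[
 \limsup_{m\to\infty}\int_Zb_m\,d\mu\leq\int_Zb\,d\mu\leq\int_Z\MA(P_{X|Z}\varphi)\leq\liminf_{m\to\infty}\int_Zb_m\,d\mu,
\]
so the reverse inequalities require no separate proof. Both (A) and (B) come from the mean value inequality. Inequality (C) comes from the Hilbert polynomial of the image of $Z$ in projective space, once the envelope has been approximated by sections. For this approximation it is enough to extend sections from a single point, by means of the following standard fact. We prove it in section 5.

\begin{prop}\label{extension}
Let $\omega$ be a K\"ahler form on $X$. Let $\psi,\psi_0\in\PSH(X,\theta)$ be finite at a point $x\in X$, and suppose that $\theta+dd^c\psi_0\geq\omega$. Then there are $m_0\in\mathbb N$, $C>0$ and sections $s_m\in H^0(X,\mathcal O(mL))$, $m>m_0$, such that
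\[
 \abs{s_m(x)}^2_{h_L^m}=e^{\Psi_m(x)},\qquad\int_X\abs{s_m}^2_{h_L^m}e^{-\Psi_m}\omega^n\leq C,
\]
where $\Psi_m:=(m-m_0)\psi+m_0\psi_0$.
\end{prop}

Several of the steps are known, and we reprove them for completeness. Inequality (B), and the passage from an upper bound with the correct mass to convergence, are due to Berman (\cite{Ber04}, \cite{Ber06}, \cite{Ber09}) and are used in the same way in \cite{His12}. In (C), the use of monotonicity along powers of $2$ is taken from \cite{His13}, and the degree count is classical (cf.\ \cite{KK12}). Proposition \ref{extension} is the construction behind Demailly's approximation theorem \cite{Dem92}; see also \cite{Ber09}, section 2. The statement (A) follows from \cite{DT21}. What we add is a direct local proof of (A), and the observation that these three one-sided statements suffice.

The letter $C$ denotes positive constants which may change from line to line. They never depend on $m$.

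\section{Monge-Amp\`ere operator}

For a locally bounded psh function $u$ on an open set $\Omega\subseteq\mathbb C^p$, Bedford and Taylor defined a positive measure $(dd^cu)^p$. It is the usual product when $u$ is smooth, and it puts no mass on nowhere dense analytic subsets. We use two further classical facts.

\begin{prop}[\cite{BT82}; see also \cite{Kli91}]\label{classical}
\leavevmode
\begin{itemize}
 \item[$(1)$] If a nonempty family of psh functions is locally uniformly bounded above, then its regularized supremum is psh and equals its supremum almost everywhere.
 \item[$(2)$] Let $u_j$ and $u$ be locally bounded psh functions. If $u_j$ decreases to $u$, or increases to $u$ almost everywhere, then $(dd^cu_j)^p\to(dd^cu)^p$ weakly.
\end{itemize}
\end{prop}

By adding local potentials of $\iota^*\theta$, one transfers these statements to $\iota^*\theta$-psh functions on $Z$.

\begin{dfn}\label{def MA}
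Suppose that $u\in\PSH(Z,\iota^*\theta)$ is locally bounded on a nonempty Zariski open set $U\subseteq Z$. Then $\MA(u)$ is the measure which equals $(\iota^*\theta+dd^cu)^p$ on $U$ and vanishes on $Z\setminus U$. It does not depend on the choice of $U$. $\hfill\Box$
\end{dfn}

The next lemma takes the place of the regularity theory. The function $u$ in it need not be an envelope, or even continuous. We write $\Delta(x,r)$ for the ball with center $x$ and radius $r$, and $d\lambda$ for Lebesgue measure.

\begin{lem}\label{contact}
Let $u$ be a locally bounded psh function on $\Omega\subseteq\mathbb C^p$, let $\tau\geq u$ be a smooth function, and put $D:=\{u=\tau\}$. Then $dd^c\tau\geq0$ almost everywhere on $D$, and
\[
 \mathbf 1_D\,(dd^c\tau)^p\leq(dd^cu)^p.
\]
\end{lem}

\begin{proof}
Put $v:=\tau-u\geq0$. Let $x\in D$ be a point at which $D$ has Lebesgue density one; almost every point of $D$ has this property. For $y\in D$ near $x$ and small $t>0$, the average of $u$ over $\Delta(y,t)$ is at least $u(y)=\tau(y)$. The average of $\tau$ is at most $\tau(y)+Ct^2$, by Taylor's formula. Hence
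\begin{equation}\label{quadratic}
 \int_{\Delta(y,t)}v\,d\lambda\leq Ct^{2p+2}.
\end{equation}
Fix $0<\delta<1$, and cover $\Delta(x,r)$ by at most $C\delta^{-2p}$ balls of radius $\delta r$ with centers in $\Delta(x,r)$. Each of them fills a fixed fraction of $\Delta(x,2r)$, so all of them meet $D$ once $r$ is small. Each is then contained in a ball $\Delta(y,2\delta r)$ with $y\in D$. Since $v\geq0$, summing (\ref{quadratic}) gives $\int_{\Delta(x,r)}v\,d\lambda\leq C\delta^2r^{2p+2}$, with $C$ independent of $\delta$ and $r$. Therefore
\[
 \int_{\Delta(x,r)}v\,d\lambda=o(r^{2p+2})\qquad(r\to0).
\]

Let $\rho_r$ be the standard radial mollifier supported in $\Delta(0,r)$. Its second derivatives are $O(r^{-2p-2})$, so the second derivatives of $v*\rho_r$ at $x$ tend to $0$. Thus the smooth psh functions $u*\rho_r=\tau*\rho_r-v*\rho_r$ satisfy
\[
 0\leq dd^c(u*\rho_r)\longrightarrow dd^c\tau\quad\text{almost everywhere on }D.
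\]
This proves the first assertion. These functions also decrease to $u$ as $r\searrow0$. For a test function $\chi\geq0$, Fatou's lemma and Proposition \ref{classical} (2) now give
\[
 \int_D\chi\,(dd^c\tau)^p\leq\lim_{r\to0}\int_\Omega\chi\,\big(dd^c(u*\rho_r)\big)^p=\int_\Omega\chi\,(dd^cu)^p.\qedhere
\]
\end{proof}

\begin{rem}
The first half of the proof is related to a theorem of Ambrosio, Ponce and Rodiac \cite{APR20}: if the Laplacian of a function is a measure, then its absolutely continuous part vanishes almost everywhere on each level set. Here $v$ is nonnegative and its Laplacian is bounded above, which is why a covering argument is enough. $\hfill\Box$
\end{rem}

\section{Restricted Bergman kernel asymptotics}

\subsection{The equilibrium weight and its contact set}

From now on we assume that $Z\nsubseteq\mathbb B_+(L)$. Replacing $(h_L,\varphi)$ by $(h_Le^{-\varphi},0)$ adds $dd^c\varphi$ to $\theta$ and subtracts $\iota^*\varphi$ from the envelope. None of the measures in Theorem \ref{main} changes, so we may take $\varphi=0$. We set
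\begin{gather*}
 \mathcal F:=\{\psi\in\PSH(X,\theta)\mid\psi\leq0\text{ on }Z\},\qquad
 P:=\Big(\sup_{\psi\in\mathcal F}\iota^*\psi\Big)^*,\qquad D:=\{P=0\},\\
 B_m:=B_{X|Z}(m\varphi),\qquad b_m:=p!\,m^{-p}B_m,\qquad b\,d\mu:=\mathbf 1_D\,(\iota^*\theta)^p.
\end{gather*}

By the definition of $\mathbb B_+(L)$ (\cite{Laz04}, Definition 10.3.2), there are an integer $a\geq1$, a very ample line bundle $A$ and a section $\sigma\in H^0(X,\mathcal O(aL-A))$ such that
\[
 U:=Z\setminus\{\sigma=0\}
\]
is nonempty. Give $A$ a smooth metric whose curvature is a K\"ahler form $a\omega$, and scale $\sigma$ so that $\psi_0:=\frac1a\log\abs{\sigma}^2\leq0$ on $X$. Then $\theta+dd^c\psi_0\geq\omega$. In particular $\psi_0\in\mathcal F$ and $\iota^*\psi_0\leq P\leq0$. So $P$ is $\iota^*\theta$-psh and locally bounded on $U$, and $\MA(P)$ is defined.

\begin{prop}\label{A}
We have $\iota^*\theta\geq0$ almost everywhere on $D$, and $0\leq b\,d\mu\leq\MA(P)$.
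\end{prop}

\begin{proof}
On a coordinate ball in $U$, write $\iota^*\theta=dd^c\tau$ and apply Lemma \ref{contact} to $u=\tau+P$. The remaining set $Z\setminus U$ is $\mu$-null.
\end{proof}

\subsection{Pointwise bounds for the kernel}

We use the extremal property
\[
 B_m(x)=\max\{\abs{s(x)}^2\mid s\in W_m,\ \norm{s}\leq1\}
\]
and the following form of the mean value inequality. Let $M$ be $X$ or $Z$, of dimension $d$, with a fixed Riemannian metric and a volume form $dV$. Then
\begin{equation}\label{mean value}
 \abs{s(x)}^2\leq Cm^d\int_{\Delta(x,1/\sqrt m)}\abs{s}^2dV
\end{equation}
for all $m\geq1$, $x\in M$ and $s\in H^0(M,\mathcal O(mL))$. To see this, take coordinates $z$ centered at $x$. After multiplying a local frame $e_L$ of $L$ by the exponential of an affine function, we have $\abs{e_L}^2=e^{-\tau}$ with $\abs{\tau(z)}\leq C\abs{z}^2$. By compactness the choices can be made uniformly in $x$. Then $m\tau$ is uniformly bounded on $\{\abs{z}<c/\sqrt m\}$, where $c>0$ is small and fixed. Writing $s=fe_L^m$ and applying the mean value inequality to $\abs{f}^2$ on this ball gives (\ref{mean value}).

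\begin{prop}\label{B}
There is a constant $C_0$ such that
\begin{equation}\label{decay}
 B_m\leq C_0m^pe^{mP}\leq C_0m^p\quad\text{on }Z
\end{equation}
for all $m\geq1$. Moreover, $\limsup_mb_m\leq b$ almost everywhere.
\end{prop}

\begin{proof}
Let $s\in H^0(X,\mathcal O(mL))$ satisfy $\norm{\iota^*s}=1$. By (\ref{mean value}) with $M=Z$, we have $\abs{s}^2\leq C_0m^p$ on $Z$. Hence $\frac1m\log\big(\abs{s}^2/(C_0m^p)\big)$ belongs to $\mathcal F$, and so it is at most $P$ on $Z$. This proves (\ref{decay}). In particular $b_m\to0$ outside $D$.

By Proposition \ref{A}, it remains to consider points $x\in D$ at which $\iota^*\theta\geq0$. Choose coordinates on $Z$ centered at $x$, and a frame with $\abs{e_L}^2=e^{-\tau}$, such that $d\mu=\pi^{-p}d\lambda$ at $x$ and
\[
 \tau(z)=\sum_{j=1}^p\gamma_j\abs{z_j}^2+O(\abs{z}^3).
\]
Then $\gamma_j\geq0$ and $b(x)=p!\,\gamma_1\cdots\gamma_p$. Fix $R>0$, and let $Q_m$ be the polydisc $\{m\abs{z_j}^2<R\text{ for all }j\}$. For $s=fe_L^m\in W_m$, the mean value inequality on tori gives
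\begin{align*}
 \norm{s}^2&\geq(1-o(1))\int_{Q_m}\abs{f}^2e^{-m\sum\gamma_j\abs{z_j}^2}\,\frac{d\lambda}{\pi^p}\\
 &\geq(1-o(1))\,\frac{\abs{s(x)}^2}{m^p}\prod_{j=1}^p\int_0^Re^{-\gamma_jt}dt,
\end{align*}
where $o(1)$ does not depend on $s$. Letting $m\to\infty$ and then $R\to\infty$, we obtain $\limsup_mm^{-p}B_m(x)\leq\gamma_1\cdots\gamma_p$.
\end{proof}

From below, a bound on the exponential scale is all we need. It does not have to be uniform in $x$ or in $\psi$.

\begin{lem}\label{lower}
For every $\psi\in\mathcal F$ and every $x\in U$,
\[
 \liminf_{m\to\infty}\frac1m\log B_m(x)\geq\psi(x).
\]
In particular, $W_m\neq0$ for all large $m$.
\end{lem}

\begin{proof}
We may assume that $\psi(x)>-\infty$. Let $s_m$ and $\Psi_m$ be as in Proposition \ref{extension}, and fix $\varepsilon>0$. As $\psi$ is upper semicontinuous, $\{\psi<\varepsilon\}$ is an open neighborhood of $Z$ in $X$. On this set $\Psi_m\leq m\varepsilon$, so the integral of $\abs{s_m}^2$ over it is at most $Ce^{m\varepsilon}$. For large $m$ it contains all the balls $\Delta(y,1/\sqrt m)\subseteq X$ with $y\in Z$. Thus (\ref{mean value}) with $M=X$ gives $\sup_Z\abs{s_m}^2\leq Cm^ne^{m\varepsilon}$, and
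\[
 B_m(x)\geq\frac{\abs{s_m(x)}^2}{\norm{\iota^*s_m}^2}\geq C^{-1}m^{-n}e^{\Psi_m(x)-m\varepsilon}.
\]
Since $\Psi_m(x)/m\to\psi(x)$ and $\varepsilon$ is arbitrary, the inequality follows. For the last assertion, take $\psi=\psi_0$.
\end{proof}

\subsection{A degree count}

Let $Y\subseteq\mathbb P^N$ be an irreducible projective variety of dimension $p$. Let $R_\ell(Y)$ be the degree $\ell$ part of its homogeneous coordinate ring, and let $\omega_{\mathrm{FS}}=dd^c\log\sum\abs{w_i}^2$ be the Fubini-Study form. The theorems of Wirtinger and Hilbert (\cite{Mum76}, Chapters 5 and 6) state that
\begin{equation}\label{degree}
 \int_Y\omega_{\mathrm{FS}}^p=\deg Y=\lim_{\ell\to\infty}\frac{\dim R_\ell(Y)}{\ell^p/p!}.
\end{equation}

\begin{prop}\label{C}
We have
\[
 \int_Z\MA(P)\leq\liminf_{m\to\infty}\frac{\dim W_m}{m^p/p!}=\liminf_{m\to\infty}\int_Zb_m\,d\mu.
\]
\end{prop}

\begin{proof}
The equality holds because $\int_ZB_m\,d\mu=\dim W_m$. Let $k$ run through $a,2a,4a,\dots$. The space $W_k$ contains the restriction of $\sigma^{k/a}H^0(X,\mathcal O(\frac kaA))$. Hence an orthonormal basis $s_0,\dots,s_N$ of $W_k$ has no common zero on $U$ and defines an injective immersion $\Phi_k:U\to\mathbb P^N$. The Zariski closure $Y_k$ of its image is irreducible of dimension $p$. The function
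\[
 u_k:=\frac1k\log\frac{B_k}{C_0(2k)^p}
\]
is smooth on $U$, where it satisfies $\iota^*\theta+dd^cu_k=k^{-1}\Phi_k^*\omega_{\mathrm{FS}}$.

We claim that $u_k$ increases to $P$ almost everywhere on $U$. Given $x\in U$, take $s\in W_k$ with $\norm{s}=1$ and $\abs{s(x)}^2=B_k(x)$. Then $s^2\in W_{2k}$ and $\norm{s^2}^2\leq\sup_Z\abs{s}^2\leq C_0k^p$. Hence $B_{2k}(x)\geq B_k(x)^2/(C_0k^p)$, which says exactly that $u_{2k}(x)\geq u_k(x)$. By Lemma \ref{lower} and (\ref{decay}),
\[
 \sup_{\psi\in\mathcal F}\iota^*\psi\leq\lim_ku_k\leq P\quad\text{on }U,
\]
and the claim follows from Proposition \ref{classical} (1).

By Proposition \ref{classical} (2), the measures $(\iota^*\theta+dd^cu_k)^p$ converge weakly to $\MA(P)$ on $U$. The mass of an open set is lower semicontinuous under weak convergence, so (\ref{degree}) gives
\begin{equation}\label{mass to degree}
 \int_Z\MA(P)\leq\liminf_k\frac1{k^p}\int_U\Phi_k^*\omega_{\mathrm{FS}}^p\leq\liminf_k\frac{\deg Y_k}{k^p}.
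\end{equation}

Now fix $k$. Substituting $s_0,\dots,s_N$ into homogeneous polynomials embeds $R_\ell(Y_k)$ in $W_{k\ell}$. By Lemma \ref{lower} there is $r_0$ such that $W_r\neq0$ for $r\geq r_0$. Write a large integer $m$ as $k\ell+r$ with $r_0\leq r<r_0+k$. As $Z$ is irreducible, multiplication by a nonzero element of $W_r$ embeds $W_{k\ell}$ in $W_m$. Thus $\dim W_m\geq\dim R_\ell(Y_k)$, and (\ref{degree}) gives
\begin{equation}\label{degree to volume}
 \frac{\deg Y_k}{k^p}\leq\liminf_{m\to\infty}\frac{\dim W_m}{m^p/p!}.
\end{equation}
Together with (\ref{mass to degree}), this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{B} and \ref{C}, the measure $\MA(P)$ is finite. By Proposition \ref{B} and dominated convergence, $\int_Z(b_m-b)^+d\mu\to0$. Since $\abs{b_m-b}=2(b_m-b)^++b-b_m$, Propositions \ref{C} and \ref{A} yield
\begin{align*}
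 0\leq\limsup_{m\to\infty}\int_Z\abs{b_m-b}d\mu
 &=\int_Zb\,d\mu-\liminf_{m\to\infty}\int_Zb_m\,d\mu\\
 &\leq\int_Zb\,d\mu-\int_Z\MA(P)\leq0.
\end{align*}
Hence $b_m\to b$ in $L^1(d\mu)$. Moreover the positive measure $\MA(P)-b\,d\mu$ has total mass zero, so $b\,d\mu=\MA(P)$.
\end{proof}

\section{Integral representation of the restricted volume}

The volume formula and an approximation of Fujita type (cf.\ \cite{ELMNP09}, Theorem 2.13) are steps toward Theorem \ref{main} in \cite{His12}. Here they are consequences of it.

\begin{cor}
If $Z\nsubseteq\mathbb B_+(L)$, then the upper limit defining $\Vol_{X|Z}(L)$ is a limit, and
\[
 \Vol_{X|Z}(L)=\int_Z\MA(P_{X|Z}\varphi)=\lim_{k}\frac{\deg Y_k}{k^p},
\]
where $k$ and $Y_k$ are as in the proof of Proposition \ref{C}.
\end{cor}

\begin{proof}
Take total masses in Theorem \ref{main}, and then compare (\ref{mass to degree}) with (\ref{degree to volume}).
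\end{proof}

\section{$L^2$-extension from a point}

It remains to prove Proposition \ref{extension}. We use the Ohsawa-Takegoshi theorem for the center of a ball, and H\"ormander's estimate for singular metrics.

\begin{thm}[\cite{OT87}]\label{OT}
Let $\Psi$ be a psh function on the unit ball $\Delta\subseteq\mathbb C^n$ with $\Psi(0)>-\infty$. Then there is a holomorphic function $f$ on $\Delta$ with $\abs{f(0)}^2=e^{\Psi(0)}$ and $\int_\Delta\abs{f}^2e^{-\Psi}d\lambda\leq C_n$, where $C_n$ depends only on $n$.
\end{thm}

\begin{thm}[\cite{Dem82}; \cite{Dem12}, Chapter 5]\label{Hormander}
Let $\omega$ be a K\"ahler form on the projective manifold $X$, with Ricci form $\Ric\omega\in c_1(X)$. Let $F$ be a line bundle with a singular metric $h$ whose curvature current is at least $\omega-\Ric\omega$. Then every square integrable $\bar\partial$-closed $(0,1)$-form $g$ with values in $F$ can be written as $g=\bar\partial w$, with
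\[
 \int_X\abs{w}_h^2\,\omega^n\leq C\int_X\abs{g}_{h,\omega}^2\,\omega^n.
\]
The constant $C$ does not depend on $F$, $h$ or $g$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{extension}]
Pointwise norms in this proof are taken with respect to $h_L^m$. Choose a coordinate unit ball $\Delta$ centered at $x$, relatively compact in a chart on which $L$ is trivial. Choose $\chi\in C_0^\infty(\Delta;[0,1])$ equal to $1$ near $x$. The function $\eta:=n\chi\log\abs{z}^2\leq0$, extended by zero, is psh near $x$ and smooth elsewhere on $X$. So we can fix $m_0\geq1$ with
\[
 m_0\omega+dd^c\eta\geq\omega-\Ric\omega.
\]

For $m>m_0$ we have $m\theta+dd^c\Psi_m\geq m_0\omega$. Apply Theorem \ref{OT} to the local weight of $h_L^me^{-\Psi_m}$. This gives a holomorphic section $f$ of $mL$ over $\Delta$ with
\[
 \abs{f(x)}^2=e^{\Psi_m(x)},\qquad\int_\Delta\abs{f}^2e^{-\Psi_m}\omega^n\leq C.
\]
Next apply Theorem \ref{Hormander} to the metric $h_L^me^{-\Psi_m-\eta}$ and the form $g=\bar\partial(\chi f)=f\bar\partial\chi$. Since $\eta$ is bounded on the support of $\bar\partial\chi$, we obtain $w$ with
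\[
 \bar\partial w=\bar\partial(\chi f),\qquad\int_X\abs{w}^2e^{-\Psi_m-\eta}\omega^n\leq C.
\]
Near $x$, the section $w$ is holomorphic, $\Psi_m$ is bounded above, and $e^{-\eta}=\abs{z}^{-2n}$ is not integrable. Therefore $w(x)=0$. As $\eta\leq0$, the holomorphic section $s_m:=\chi f-w$ has both required properties.
\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[APR20]{APR20} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1810.03924.

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Ber04]{Ber04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem[Ber06]{Ber06} R. Berman, \emph{Super Toeplitz operators on line bundles}, J. Geom. Anal. \textbf{16} (2006), 1--22.

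\bibitem[Ber09]{Ber09} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009), 1485--1524.

\bibitem[BB10]{BB10} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[DX24]{DX24} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. \textbf{28} (2024); arXiv:2112.03827.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

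\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem12]{Dem12} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[DT21]{DT21} E. Di Nezza and S. Trapani, \emph{Monge-Amp\`ere measures on contact sets}, Math. Res. Lett. \textbf{28} (2021); arXiv:1912.12720.

\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[Fin26]{Fin26} S. Finski, \emph{Kodaira-Iitaka dimension and multiplicity: an analytic perspective}, preprint (2026), arXiv:2603.22194.

\bibitem[His12]{His12} T. Hisamoto, \emph{Restricted Bergman kernel asymptotics}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3585--3607; arXiv:1201.4233.

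\bibitem[His13]{His13} T. Hisamoto, \emph{On the volume of graded linear series and Monge-Amp\`ere mass}, Math. Z. \textbf{275} (2013); arXiv:1201.4236.

\bibitem[KK12]{KK12} K. Kaveh and A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[Kli91]{Kli91} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Mum76]{Mum76} D. Mumford, \emph{Algebraic geometry I: Complex projective varieties}, Springer, 1976.

\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\end{thebibliography}

\end{document}
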